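\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Td}{\mathsf{T}_d}
\newcommand{\Adj}{\mathsf{A}}
\newcommand{\bip}{\mathrm{bip}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\si}{\sigma}
\newcommand{\lm}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}

\begin{document}

\title{Colorings and constrained factor models on locally tree-like graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

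\begin{abstract}
We study the free energy of factor models with hard or soft constraints on graphs of large girth, in regimes where the model on the tree has several Gibbs measures and is not monotone. Suppose that degrees are at most $d$ and that each spin conflicts with a set of spins of total weight at most $\ka/d$. For every $\ka$ and all large $d$, we prove that passing to a cover cannot lower the free energy density, up to an error that vanishes with the girth. It follows that the Bethe variational value is an asymptotic upper bound on every such graph.

As an application, let $q$ be large and even, and let $q<d\le\ka q$. We show that the exponential growth rate of the number of proper $q$-colorings converges along every sequence of bipartite $d$-regular graphs tending locally to the tree. The limit is the Bethe prediction at a symmetry-breaking fixed point, and no locally tree-like $d$-regular sequence has a larger rate. The same holds for the anti-ferromagnetic Potts model.
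\end{abstract}

\maketitle

\section{Introduction}

Fix a finite set $\X$ of spins, a strictly positive probability measure $p$ on $\X$, and a symmetric function $\psi:\X^2\to[0,1]$. On a finite graph $G=(V,E)$ these data define the \emph{factor model}
\begin{equation}\label{efm}
\nu_G(\si)=\frac{w_G(\si)}{Z_G},\qquad
w_G(\si)=\prod_{(uv)\in E}\psi(\si_u,\si_v)\prod_{v\in V}p(\si_v),
\end{equation}
with \emph{partition function} $Z_G=\sum_\si w_G(\si)$. We are interested in the \emph{free energy density} $|V|^{-1}\log Z_G$ when $G$ is large and locally a tree. Our main example is the \emph{anti-ferromagnetic Potts model}, with partition function
\begin{equation}\label{epotts}
Z^{q,t}_G=\sum_{\si\in[q]^V}\prod_{(uv)\in E}\bigl(1-t\ind{\si_u=\si_v}\bigr),\qquad 0<t\le1 .
\end{equation}
At $t=1$ this counts proper $q$-colorings.

Dembo, Montanari and Sun \cite{DMS} proved the Bethe prediction for the free energy density under Gibbs uniqueness on the limiting tree and a regularity condition. They went beyond uniqueness for ferromagnets by using monotonicity. On regular trees the ferromagnetic Potts and random-cluster models have since been solved \cite{DMSS,BBC1,BBC2}. So have two-spin anti-ferromagnets on bipartite graphs \cite{SS}, which become monotone when one side is flipped.

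Without monotonicity, the available convergence theorems concern high temperature. Borgs, Chayes, Kahn and Lov\'asz \cite{BCKL} treat general models when
$\max_a\sum_bp(b)[1-\psi(a,b)]<1/(2d)$, where $d$ bounds the degrees. Montanari and Ren \cite{MR} treat Ising models whose coupling matrix has narrow spectrum. Bandyopadhyay and Gamarnik \cite{BG} treat colorings with $q\ge d+1$.

For $td>q$ the Potts model on the $d$-regular tree has two-periodic Gibbs measures that break the color symmetry. Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV} identified the dominant ones for even $q$, and showed that they govern \emph{random} bipartite graphs. For a given graph of large girth much less is known. The sharp upper bound over all $d$-regular graphs is attained by $K_{d,d}$ \cite{SSSZ} and makes no use of girth. Hurley and Pirot \cite{HP} estimated the number of colorings of triangle-free graphs for $q\ge(1+\ep)d/\log d$, up to a small relative error in the exponent. They conjectured that bipartite graphs are extremal among regular graphs of any given girth. Bipartiteness alone does not bring the structure of the two-spin case: approximately counting colorings of bounded-degree bipartite graphs is NP-hard, even within an exponential factor \cite{NP}.

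In this paper we replace the constant $1/2$ in the condition of \cite{BCKL} by an arbitrary constant $\ka$, for graphs of large girth and large $d$. This range contains the phase transition, and in it the free energy density is no longer a function of the local limit. We prove that it is nevertheless bounded above by the Bethe variational value, with no error term in $d$. For the Potts model with even $q$ on bipartite graphs the bound is attained, which determines the limit.

The proof does not identify the limiting Gibbs measure. We reveal the spins one at a time, in a random order modified so that no hidden vertex ever runs short of available spins. We show that at every moment of this process the distant hidden spins are irrelevant. The entropy of a Gibbs measure is then a function of its local statistics. Since these statistics can be reproduced on any cover of the graph, we may pass to a random cover, where the first moment gives the Bethe value.

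\subsection{Local weak convergence and the Bethe prediction}

Graphs are simple, and $\Td$ is the $d$-regular tree. A sequence of $d$-regular graphs $G_n=(V_n,E_n)$ \emph{converges locally} to $\Td$, written $G_n\to\Td$, if for each $r$ the fraction of vertices whose $r$-ball is a tree tends to one. An \emph{$N$-lift} of $G$ has vertex set $V\times[N]$, with a perfect matching between the fibers over $u$ and $v$ for each edge $(uv)$. We write $H(\cdot)$ for entropy, $H(\cdot\Vert\cdot)$ for relative entropy, and $\av{f}_x=\sum_ax(a)f(a)$.

\begin{dfn}
The \emph{local polytope} of $G$ consists of the families $b$ of laws $b_v$ on $\X$ and $b_{uv}$ on $\X^2$, for $v\in V$ and $(uv)\in E$, such that $b_{uv}$ has marginals $b_u$ and $b_v$. The \emph{Bethe value} $\Phi_G$ is the maximum over this polytope of
\[
\Phi_G(b)=-\sum_{v\in V}H(b_v\Vert p)+\sum_{(uv)\in E}\bigl[\av{\log\psi}_{b_{uv}}-H(b_{uv}\Vert b_u\otimes b_v)\bigr].
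\]
For a law $\pi$ on $\X^2$ with marginals $\pi_1,\pi_2$, put
\[
\Phi(\pi)=-\tfrac12\bigl[H(\pi_1\Vert p)+H(\pi_2\Vert p)\bigr]
+\tfrac d2\bigl[\av{\log\psi}_\pi-H(\pi\Vert\pi_1\otimes\pi_2)\bigr].
\]
The \emph{bipartite Bethe prediction} is $\Phi^\bip=\max_\pi\Phi(\pi)$.
\end{dfn}

We do not require $\pi$ to be symmetric. Thus $\Phi^\bip$ is the variational form of the Bethe prediction of \cite{DMS} on $\Td$ marked with its bipartition.

\subsection{Application to colorings and the Potts model}

Take $p$ uniform on $[q]$ and $\psi(a,b)=1-t\ind{a=b}$, so that $Z^{q,t}_G=q^{|V|}Z_G$. Put $\phi_{q,t,d}=\log q+\Phi^\bip$.

\begin{thm}\label{tpotts}
For every $\ka\ge1$ there is $d_0(\ka)$ such that the following hold whenever $d\ge d_0(\ka)$, $td\le\ka q$ and $G_n\to\Td$.
\begin{enumerate}
\item[(a)] $\limsup_n|V_n|^{-1}\log Z^{q,t}_{G_n}\le\phi_{q,t,d}$.
\item[(b)] If $q\ge4$ is even, $td>q$ and the $G_n$ are bipartite, then $|V_n|^{-1}\log Z^{q,t}_{G_n}$ converges to
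\begin{equation}\label{eformula}
\phi_{q,t,d}=\log\frac q2+\max_{z\ge1}\Bigl\{\frac d2\log\Bigl[(1+z)^2-\frac{4tz}q\Bigr]-(d-1)\log\bigl(1+z^{d/(d-1)}\bigr)\Bigr\}.
\end{equation}
\item[(c)] If the girth of $G_n$ tends to infinity, then the bipartite double covers satisfy
$Z^{q,t}_{G_n\times K_2}\ge(Z^{q,t}_{G_n})^2e^{-o(|V_n|)}$.
\end{enumerate}
\end{thm}

No expansion is assumed. The choice $z=1$ in \eqref{eformula} gives the paramagnetic value $\log q+\frac d2\log(1-t/q)$. Expanding to second order in $\log z$ shows that $z=1$ is not a maximizer when $td>q$. The paramagnetic value is the first moment bound for uniformly random $d$-regular graphs, so bipartiteness cannot be dropped in (b). Part (c) is the large-girth form of the conjecture of Hurley and Pirot, in this range of parameters.

\subsection{Results for general factor models}

Our hypothesis on $(\psi,p)$ is
\begin{equation}\tag{H}
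\max_{a\in\X}\sum_{b\in\X}p(b)\,[1-\psi(a,b)]\le\frac\ka d .
\end{equation}
It places no restriction on $|\X|$ or on the strength of individual constraints. It holds for the Potts model when $td\le\ka q$, and for the hard-core model at fugacity at most $\ka/d$. It also holds for homomorphisms into any graph, with loops allowed, in which each vertex is non-adjacent to at most a fraction $\ka/d$ of the vertices.

\begin{thm}\label{tcover}
For every $\ka\ge1$ there is $d_0(\ka)$ with the following property. Let $d\ge d_0(\ka)$, assume \textup{(H)}, and let $\ep>0$. Then there is $g$ such that for every graph $G=(V,E)$ of maximum degree at most $d$ and girth at least $g$, every $N$, and every $N$-lift $\widetilde G$ of $G$,
\[
\frac1N\log Z_{\widetilde G}\ge\log Z_G-\ep|V| .
\]
\end{thm}

\begin{thm}\label{tbethe}
Under the assumptions of Theorem~\ref{tcover}:
\begin{enumerate}
\item[(a)] $\log Z_G\le\Phi_G+\ep|V|$ for every $G$ of maximum degree at most $d$ and girth at least $g$;
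\item[(b)] $\limsup_n|V_n|^{-1}\log Z_{G_n}\le\Phi^\bip$ whenever $G_n\to\Td$.
\end{enumerate}
\end{thm}

\begin{rmk}
These results do not settle the problem for all parameters. Our proof needs $d$ large in terms of $\ka$, so for colorings it does not reach degrees of order $q\log q$. We prove the matching lower bound only for even $q$, where the maximizers of $\Phi$ are described in \cite{GSV}.
\end{rmk}

Several ingredients come from earlier work. Lemma~\ref{lpeierls} is a weighted version of the list-size estimates of Hurley and Pirot \cite{HP}, which use Rosenfeld's counting method \cite{Ro}. Bounding entropy through a random order, with and without distant boundary conditions, follows Austin and Podder \cite{AP} and Alpeev \cite{Al}. Running a reversible dynamics on an approximating graph follows Shriver \cite{Sh}. The notion of boundary irrelevance is from \cite{ACGP}, and the link between the Bethe value and random lifts is due to Vontobel \cite{Vo}. Lemma~\ref{lspec} combines a linear estimation bound, as in \cite{EM}, with the spectral view of invariant processes of \cite{BSV}. The new points are the adaptive order and the proof of boundary irrelevance along it in the presence of hard constraints.

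\subsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sexp} constructs the exposure process and proves that the boundary is irrelevant along it (Proposition~\ref{pbi}).
\item Section~\ref{scover} turns this into matching entropy bounds and proves Theorems~\ref{tcover} and~\ref{tbethe}.
\item Section~\ref{spotts} proves Theorem~\ref{tpotts}.
\end{itemize}

\section{Adaptive exposure for general factor models}\label{sexp}

\subsection{Preliminaries}

We assume (H) from now on. Put $A=1-\psi$ and $(Ax)(a)=\sum_bA(a,b)x(b)$. Then $Ap\le\ka/d$, and by symmetry of $A$,
\begin{equation}\label{eload}
\av{Ax}_p\le\ka/d\qquad\text{for every probability vector }x .
\end{equation}
Let $J(u)=\frac u2\,4^{-2\ka/u}$ and fix the constants
\[
\de=J(1)/2,\qquad\gamma=J(\de)/4,\qquad\eta=\gamma/24,\qquad\theta=\frac{8\ka}{\gamma d}.
\]
Note that $\gamma\le\de/(128\ka)$. The letters $c,C$ denote positive constants depending only on $\ka$. We take $d$ large in terms of $\ka$ whenever needed; in particular $\theta<\de$.

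\begin{lem}\label{ljensen}
Let $f:\X\to[0,1]$ satisfy $\av{f}_p\ge u>0$. Let $x_1,\dots,x_k$ be probability vectors with $k\le d$, and suppose that all but at most $ud/(4\ka)$ of them satisfy $Ax_i\le1/2$ everywhere. Then
\[
\Bigl\langle f\prod_i(1-Ax_i)\Bigr\rangle_p\ge J(u).
\]
\end{lem}

\begin{proof}
By \eqref{eload}, each set $\{Ax_i>1/2\}$ has $p$-measure at most $2\ka/d$. So the set $U$ on which all $Ax_i\le1/2$ satisfies $W=\av{f\mathbf 1_U}_p\ge u/2$. On $U$ we have $1-Ax_i\ge4^{-Ax_i}$. Jensen's inequality for the probability $pf\mathbf 1_U/W$, together with \eqref{eload}, gives the lower bound $W4^{-\ka/W}\ge J(u)$.
\end{proof}

\begin{dfn}
The \emph{availability} at $v$ in a configuration $\si$ is
\[
\lm_v(\si)=\sum_ap(a)\prod_{w\in\pd v}\psi(a,\si_w),
\]
where $\pd v$ is the set of neighbors of $v$. Call $v$ \emph{poor} if $\lm_v<\de$, and \emph{tight} if $\lm_v<\theta$.
\end{dfn}

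For colorings, $\lm_v$ is the fraction of colors not used on $\pd v$. The conditional law $y$ of $\si_v$ given the other spins satisfies $y\le p/\lm_v$. Hence
\begin{equation}\label{enottight}
Ay\le\gamma/8\le1/2\qquad\text{if $v$ is not tight.}
\end{equation}

\begin{lem}\label{lpeierls}
Let $G$ be triangle-free with maximum degree at most $d$.
\begin{enumerate}
\item[(a)] $Z_G\ge\de Z_{G-v}$ for every vertex $v$. In particular $Z_G>0$.
\item[(b)] If the vertices of $S$ are at mutual distance at least $4$, then
\[
\nu_G(\text{all $v\in S$ are poor})\le e^{-cd|S|}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For an independent set $W$, summing over $\si_W$ first gives
\begin{equation}\label{etight}
\nu_G(\text{all $w\in W$ are tight})\le\theta^{|W|}Z_{G-W}/Z_G .
\end{equation}

(a) We use induction on the number of vertices. The ratio $Z_G/Z_{G-v}$ is the mean of $\lm_v$ under $\nu_{G-v}$. By \eqref{etight} in $G-v$ and the induction hypothesis, the expected number of vertices of $\pd v$ that are tight in $G-v$ is at most $d\theta/\de\le C$. So with probability at least $1/2$ there are at most $d/(4\ka)$ of them. Since $\pd v$ is an independent set, this event depends only on the spins off $\pd v$, and given those spins the spins on $\pd v$ are independent. On this event, \eqref{enottight} and Lemma~\ref{ljensen} show that the conditional mean of $\lm_v$ is at least $J(1)=2\de$. This proves (a).

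(b) The sets $\pd v$, $v\in S$, are disjoint, and their union $W_0$ is an independent set. Call $v\in S$ crowded if more than $d/(4\ka)$ of its neighbors are tight. By \eqref{etight} and (a), all vertices of a given $S'\subseteq S$ are crowded with probability at most
$[2^d(\theta/\de)^{d/(4\ka)}]^{|S'|}$.

Now condition on the spins off $W_0$. This determines which vertices are crowded and makes the spins on $W_0$ independent. If $v$ is not crowded, then $\lm_v$ has conditional mean at least $2\de$, as above. By (H), changing one spin changes $\lm_v$ by at most $\ka/d$. The bounded differences inequality shows that $v$ is poor with conditional probability at most $\exp(-2\de^2d/\ka^2)$, independently over $v$. Summing over $S'$ gives the bound
\[
\bigl[2^d(\theta/\de)^{d/(4\ka)}+\exp(-2\de^2d/\ka^2)\bigr]^{|S|}.
\]
This is at most $e^{-cd|S|}$ because $\theta/\de\le C/d$.
\end{proof}

\subsection{Local limits}\label{sslimit}

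It is convenient to place an irregular graph inside a regular one. Suppose $G$ has maximum degree at most $d$ and girth at least $g\ge3$. Give each vertex $v$ its own set of $d-|\pd v|$ letters. The free product of copies of $\mathbb Z/2$ indexed by all the letters is residually finite. So it has a finite quotient $\Gamma$ in which every nonempty reduced word of length less than $g$ is nontrivial. Take copies of $G$ indexed by $\Gamma$, and join $(v,\xi)$ to $(v,\xi s)$ for each letter $s$ of $v$.

The resulting \emph{host} graph is $d$-regular. It has girth at least $g$: a shorter cycle would spell an empty or non-reduced word, and either case yields a cycle of length less than $g$ in $G$. Replacing $G$ by disjoint copies does not change the free energy density, and a lift of these copies extends to a lift of the host. We may therefore assume that each of our graphs is a spanning subgraph of a $d$-regular host, with the same lower bound on the girth. From now on balls $B_r$ are taken in the host. The neighborhoods $\pd v$ and the factor model refer to the subgraph.

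Let $G_n$ be such graphs, with host girth tending to infinity. Sample $\si\sim\nu_{G_n}$ and independent \emph{clocks} $\tau_v$, uniform on $[0,1]$. Identify the ball around a uniform vertex with the ball around the root $o$ of $\Td$ by a uniformly random isomorphism. Along a subsequence, the edges of $G_n$, the spins and the clocks converge in law to a triple $(T,\si,\tau)$. Here $T$ is a random spanning subgraph of $\Td$, and the triple has the following properties.
\begin{itemize}
\item Its law is invariant under the automorphisms of $\Td$.
\item The clocks are i.i.d.\ and independent of $(T,\si)$.
\item Given $T$, the law of $\si$ is a Gibbs measure for $(\psi,p)$ on $T$.
\item The bound of Lemma~\ref{lpeierls}(b) holds.
\end{itemize}

\begin{lem}\label{lfinite}
For every $\si$-field $\mathcal G$, the set $\{v:\P(v\text{ is poor}\mid\mathcal G)\ge2\eta\}$ almost surely contains no infinite path. In particular, the connected components of poor vertices are finite.
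\end{lem}

\begin{proof}
Fix a path with $k$ vertices, and let $X$ be the number of its poor vertices. Any $m$ vertices of the path include at least $m/4$ at mutual distance at least $4$. Hence $\P(X\ge\eta k)\le2^ke^{-cd\eta k/4}$. If the whole path lies in the set, then $\E[X\mid\mathcal G]\ge2\eta k$, and so $\P(X\ge\eta k\mid\mathcal G)\ge\eta$. Thus the path lies in the set with probability at most $\eta^{-1}2^ke^{-cd\eta k/4}$. At most $d^k$ such paths start at a given vertex, and $2de^{-cd\eta/4}<1$ for large $d$. For the last assertion take $\mathcal G$ to be the full $\si$-field.
\end{proof}

\subsection{The exposure process}

For a set $R$ of vertices, let
\[
\lm_v^R=\sum_ap(a)\prod_{w\in\pd v\cap R}\psi(a,\si_w)\ \ge\ \lm_v .
\]
Call $R$ \emph{closed} if $\lm^R_v\ge\de$ for all $v\notin R$. Since $\lm^R_v$ decreases in $R$, every set lies in a smallest closed set, its \emph{closure}. The closure is obtained by repeatedly adding the vertices that violate the condition. Let $R_s$ be the closure of $\{v:\tau_v\le s\}$.

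On a finite graph we reveal the spins as follows. The vertices take turns in increasing order of their clocks. In the turn of $v$ we reveal $v$, if it is still hidden. Then, as long as the revealed set is not closed, we reveal the violating vertex with the smallest clock. After this turn the revealed set is $R_{\tau_v}$. Let $R(u)$ be the set revealed strictly before $u$, and let $\F_u$ be generated by the graph, the clocks, $R(u)$ and the spins on $R(u)$.

We use two properties of this process.

\emph{Stopping property.} Given the clocks, changing spins off $R_s$ does not change $R_s$, and changing spins off $R(u)$ does not change $R(u)$. Indeed, the process only inspects revealed spins.

\emph{Locality.} A vertex that is not poor never violates closedness, so it is revealed in its own turn. The turns in which the vertices of a poor component are revealed depend only on the spins and clocks of that component and its neighbors. The turn of $v$ involves only $v$ and the poor components containing or adjacent to it.

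By Lemma~\ref{lfinite}, the process is therefore well defined for $(T,\si,\tau)$. Moreover, $R(o)\cap B_r$ is almost surely determined by the graph, the spins and the order of the clocks in some finite ball. So it converges in law along any sequence of finite graphs and spin configurations with local limit $(T,\si)$.

\subsection{Irrelevance of the boundary}

Fix $s\in(0,1)$ and write $R=R_s$. Let $\Y$ be generated by $T$, the clocks, $R$ and the spins on $R$. Let $\Y_r$ be generated by $\Y$ and the spins outside $B_r$, and put $\Y_\infty=\bigcap_r\Y_r$. This last $\si$-field does not depend on the center of the balls. Let $\nu^r$ be the conditional law of $\si$ given $\Y_r$, for $r\le\infty$. By reverse martingale convergence, $\nu^r\to\nu^\infty$ almost surely on cylinder events.

\begin{ppn}\label{pbi}
Almost surely, $\nu^\infty$ is the conditional law of $\si$ given $\Y$.
\end{ppn}

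By the stopping property, for finite $r$ the measure $\nu^r$ is the factor model on the finite forest $B_r\setminus R$, with all other spins fixed. Let $m^r_v$ be its marginal at $v$. For adjacent $v,w\notin R$, let $x^r_{w\to v}$ be the marginal at $w$ when the edge $(vw)$ is deleted. For $v\notin R$ put
\[
U_v=\pd v\setminus R,\qquad f_v(a)=\prod_{w\in\pd v\cap R}\psi(a,\si_w).
\]
Since $R$ is closed, $\av{f_v}_p\ge\de$. Dropping $r$ from the notation, and writing $x=x_{w\to v}$ and $y=x_{v\to w}$, we have for large $r$ the usual tree identities
\begin{equation}\label{ebp}
m_v=\frac{p\,f_v}{N_v}\prod_{w\in U_v}(1-Ax_{w\to v}),\qquad
m_w=\frac{x\,(1-Ay)}{1-\av{Ay}_x},
\end{equation}
where $N_v$ is a normalizing constant. We first show that the boundary cannot freeze any hidden vertex.

\begin{lem}\label{lapriori}
Almost surely, for every $v\notin R$ and $w\in U_v$ and all sufficiently large $r$, we have $m^r_v\le Cp$ and $x^r_{w\to v}\le Cp$.
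\end{lem}

\begin{proof}
Call $v\notin R$ \emph{bad} if $\nu^\infty(v\text{ is tight})>2\eta$. Let $v\notin R$ have at most one bad neighbor. Take $r$ so large that each other $w\in U_v$ is tight with $\nu^r$-probability at most $3\eta=\gamma/8$. In the three steps below, all probabilities are under $\nu^r$.

\emph{Step 1.} The expected number of tight vertices in $U_v$ is at most $3\eta d+1\le\de d/(8\ka)$. So with probability at least $1/2$ there are at most $\de d/(4\ka)$ of them. Condition on the spins off $U_v$, and apply \eqref{enottight} and Lemma~\ref{ljensen} with $f=f_v$. This gives $\E\lm_v\ge J(\de)/2=2\gamma$. As $\lm_v\le1$, the event $\{\lm_v\ge\gamma\}$ has probability at least $\gamma$. On that event the conditional law of $\si_v$ given the other spins is at most $p/\gamma$. Hence, for every $b$,
\[
1-Am_v(b)=\E\,\psi(\si_v,b)\ge\gamma\Bigl(1-\frac\ka{\gamma d}\Bigr)\ge\frac\gamma2 .
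\]

\emph{Step 2.} For $w\in U_v$,
\[
\nu^r(\si_w=b\mid\si_v=a)=\frac{x_{w\to v}(b)\psi(a,b)}{1-Ax_{w\to v}(a)}\ge x_{w\to v}(b)\psi(a,b).
\]
Averaging over $a$ and using Step 1 gives
\begin{equation}\label{exm}
x_{w\to v}\le2m_w/\gamma .
\end{equation}
If $w$ is not bad, then \eqref{enottight} gives $Am_w\le\gamma/8+3\eta=\gamma/4$, and so $Ax_{w\to v}\le1/2$.

\emph{Step 3.} Lemma~\ref{ljensen} now yields $N_v\ge J(\de)$, so that $m_v\le p/J(\de)$. The joint law of the spins on $U_v$ is
\[
N_v^{-1}\lm_v(\si)\prod_{w\in U_v}x_{w\to v}(\si_w).
\]
Therefore $v$ is tight with probability at most $\theta/J(\de)\le\eta$. Letting $r\to\infty$ shows that $v$ is not bad.

We have shown that every bad vertex has at least two bad neighbors. A bad vertex would thus lie on an infinite path of bad vertices. Since tight vertices are poor, Lemma~\ref{lfinite} rules this out. So Steps 1--3 apply to every $v\notin R$, and the claim follows from Step 3 and \eqref{exm}.
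\end{proof}

Let $\si'$ be a copy of $\si$ that is conditionally independent of $\si$ given $\Y$, and mark the objects built from it with a prime. The two copies share $T$, $\tau$, $R$ and the spins on $R$. Their joint law is again invariant under automorphisms. Put
\[
D_v=m^\infty_v-(m^\infty_v)',
\]
so that $D_v=0$ for $v\in R$. For a signed measure $z$ on $\X$, let $\|z\|^2=\sum_az(a)^2/p(a)$. The next lemma shows that $D$ has square-root cancellation over the neighbors of a vertex.

\begin{lem}\label{lspec}
$\E\bigl\|\sum_{w\in\pd o}D_w\bigr\|^2\le4(d-1)\,\E\|D_o\|^2$.
\end{lem}

\begin{proof}
It suffices to treat one coordinate $a\in\X$. Let $\Adj$ be the adjacency operator of $T$, and put $\alpha_k=\E[(\Adj^kD(a))_o^2]$. With $c_v=\Adj^k(o,v)$, we have
\[
\alpha_k=2\,\E\operatorname{Var}\Bigl(\sum_vc_vm_v^\infty(a)\Bigm|\Y\Bigr)
\le2\,\E\operatorname{Var}\Bigl(\sum_vc_v\ind{\si_v=a}\Bigm|\Y\Bigr).
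\]
The last sum has the $\Y$-measurable predictor $s^{-1}\sum_vc_v\ind{\si_v=a}\ind{\tau_v\le s}$. Given $(T,\si)$, its mean square error is at most $s^{-1}\sum_vc_v^2$. The operator $\Adj$ has norm at most $2\sqrt{d-1}$ on $\ell^2(\Td)$. Therefore
\begin{equation}\label{ealpha}
\alpha_k\le\frac2s\,[4(d-1)]^k .
\end{equation}

If $f$ and $h$ are bounded fields jointly invariant with $T$, then $\E[f_o(\Adj h)_o]=\E[(\Adj f)_oh_o]$. To see this, apply to each edge at $o$ an automorphism exchanging its endpoints. By Cauchy--Schwarz it follows that $\alpha_k^2\le\alpha_{k-1}\alpha_{k+1}$. If $\alpha_0=0$ there is nothing to prove. Otherwise $\alpha_k\ge\alpha_0(\alpha_1/\alpha_0)^k$ for all $k$, and \eqref{ealpha} forces $\alpha_1\le4(d-1)\alpha_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pbi}]
For each of the two copies, pass to a subsequence of $r$ along which all the messages $x^r_{w\to v}$ converge. The limits are bounded by $Cp$, and they satisfy \eqref{ebp} with $m=m^\infty$. We use these limits only in pointwise inequalities, so the choice of subsequence does not matter.

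Write $\Delta$ for the difference between the two copies. For a function $h$ on $\X$, let $|h|^2=\av{h^2}_p$. By (H) and Schur's test,
\begin{equation}\label{eschur}
|Az|\le\frac\ka d\|z\|\qquad\text{for every signed measure }z .
\end{equation}
Also, every message $x$ satisfies $0\le Ax\le C/d$ and $\|xh\|\le C|h|$.

Let $v,w\notin R$ be adjacent, with messages $x=x_{w\to v}$ and $y=x_{v\to w}$. By \eqref{ebp},
\[
m_w-x=\frac{x\,(\av{Ay}_x-Ay)}{1-\av{Ay}_x}.
\]
The bounds just listed give
\[
\|D_w-\Delta x\|\le\frac Cd\bigl(\|\Delta x\|+\|\Delta y\|\bigr),
\]
and the same bound holds for $\|D_v-\Delta y\|$. For large $d$ we deduce
\begin{equation}\label{eedge}
\|\Delta x-D_w\|\le\frac Cd\bigl(\|D_v\|+\|D_w\|\bigr).
\end{equation}

Next put $h_v=\sum_{w\in U_v}\log(1-Ax_{w\to v})$. On $[0,C/d]$ the derivative of $\log(1-u)$ is $-1+O(1/d)$. So \eqref{eschur} and \eqref{eedge} give
\begin{equation}\label{efield}
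\Bigl|\Delta h_v+A\sum_{w\in\pd v}D_w\Bigr|\le\frac C{d^2}\sum_{w\in\pd v}\bigl(\|D_v\|+\|D_w\|\bigr).
\end{equation}

Now $m_v=M(h_v)$, where $M(h)=pf_ve^h/\av{f_ve^h}_p$, and $f_v$ is the same for both copies. Every $h$ on the segment from $h_v$ to $h_v'$ satisfies $h\le0$ and $\av{-h}_p\le\ka\log4$. Since $\av{f_v}_p\ge\de$, Jensen's inequality gives $\av{f_ve^h}_p\ge J(\de)$. Hence $M(h)\le Cp$ on this segment. The derivative of $M$ in a direction $k$ is $M(h)(k-\av{k}_{M(h)})$, which then has norm at most $C|k|$. Thus $\|D_v\|\le C|\Delta h_v|$. With \eqref{eschur} and \eqref{efield} we obtain
\[
\|D_v\|\le\frac Cd\Bigl\|\sum_{w\in\pd v}D_w\Bigr\|+\frac C{d^2}\sum_{w\in\pd v}\bigl(\|D_v\|+\|D_w\|\bigr).
\]
This also holds trivially for $v\in R$.

Take $L^2$ norms and use Lemma~\ref{lspec} and invariance. The result is
\[
(\E\|D_o\|^2)^{1/2}\le Cd^{-1/2}(\E\|D_o\|^2)^{1/2}.
\]
For large $d$ we conclude that $D\equiv0$ almost surely. By \eqref{eedge}, the limiting messages of the two copies agree as well.

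The marginal of $\nu^r$ on a fixed ball is proportional to a $\Y$-measurable weight times factors $1-Ax^r_{w\to v}$. There is one such factor for each edge between hidden vertices that leaves the ball, and each is at least $1/2$ for large $r$. Passing to the limit gives $\nu^\infty=(\nu^\infty)'$. Two conditionally independent copies of $\nu^\infty$ given $\Y$ thus coincide. So $\nu^\infty$ is $\Y$-measurable, which proves the proposition.
\end{proof}

We need the same conclusion at the random moment when the root is revealed. Define
\[
\mathfrak h=H(\si_o\mid\F_o),\qquad\mathfrak h_r=H(\si_o\mid\F_o,\si_{B_r^c}).
\]

\begin{cor}\label{cbi}
$\mathfrak h_r\to\mathfrak h$ as $r\to\infty$.
\end{cor}

\begin{proof}
Fix a vertex $v$, and let $R^v_s$ be the closure of $\{w\ne v:\tau_w\le s\}$. It is independent of $\tau_v$ and equals $R_s$ on the event $\{\tau_v>s\}$, which has positive probability. So Proposition~\ref{pbi} holds for every $s\in(0,1)$ with $R^v_s$ in place of $R_s$ and with $\tau_v$ omitted.

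By Fubini's theorem we may then take $s=\tau_v$. Let $\Y^v$ be generated by $T$, the clocks, and the set revealed before the turn of $v$ together with its spins. We obtain, for every cylinder event $\mathcal E$,
\begin{equation}\label{epalm}
\P(\mathcal E\mid\Y^v,\si_{B_r^c})\to\P(\mathcal E\mid\Y^v)\quad\text{in probability.}
\end{equation}

Partition the probability space according to the vertex $v$ in whose turn $o$ is revealed, the finite set $K$ revealed in that turn before $o$, and the spins $\zeta$ on $K$. There are countably many parts, and each is $\F_o$-measurable. Each part is the intersection of a $\Y^v$-measurable event with $\{\si_K=\zeta\}$, and on it $\F_o$ and $\Y^v$ have the same trace. On this part the conditional law of $\si_o$, with or without $\si_{B_r^c}$, is therefore a ratio of two probabilities of the kind appearing in \eqref{epalm}. The limiting denominator is almost surely positive there. Hence the conditional laws converge in probability, and so the entropies converge.
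\end{proof}

\section{Covers and the Bethe bound}\label{scover}

\subsection{Entropy bounds}

Let $\rho$ be any law of the spins on a finite graph. Given the clocks, the exposure process is a decision tree that queries each spin once. The chain rule therefore gives
\begin{equation}\label{echain}
H(\rho)=\sum_vH(\si_v\mid\F_v).
\end{equation}
We also recall the Gibbs variational principle: the concave functional
\[
\Psi(\rho)=H(\rho)+\av{\log w_G}_\rho
\]
has maximum $\log Z_G$, attained at $\nu_G$.

Let $G_n$ converge to $(T,\si)$ as in Section~\ref{sslimit}, and put
\[
\mathfrak e=\E\Bigl[\log p(\si_o)+\tfrac12\sum_{w\in\pd o}\log\psi(\si_o,\si_w)\Bigr].
\]
On configurations of positive weight, the integrand is a bounded local function.

\begin{ppn}\label{psandwich}
Let $\widetilde G_n$ be any lifts of $G_n$, with vertex sets $\widetilde V_n$. Then:
\begin{enumerate}
\item[(a)] $\limsup_n|V_n|^{-1}\log Z_{G_n}\le\mathfrak h+\mathfrak e$;
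\item[(b)] $\liminf_n|\widetilde V_n|^{-1}\log Z_{\widetilde G_n}\ge\mathfrak h_r+\mathfrak e$ for every $r$.
\end{enumerate}
\end{ppn}

\begin{proof}
(a) Apply \eqref{echain} to $\nu_{G_n}$. Each term can only increase if we replace $\F_v$ by the following finite data in $B_r(v)$: the edges, the first $r$ binary digits of the clocks, and the part of $R(v)$ in the ball together with its spins. By concavity of conditional entropy, the average of the resulting terms is at most the conditional entropy computed at a uniformly random root. By locality of the exposure process, this converges to the same quantity for $(T,\si,\tau)$. As $r\to\infty$ the data generate $\F_o$, so that quantity tends to $\mathfrak h$. Finally, $|V_n|^{-1}\av{\log w_{G_n}}_{\nu_{G_n}}\to\mathfrak e$.

(b) Fix $r$ and a large integer $L$, and write $\widetilde n=|\widetilde V_n|$. Let $\rho_0$ be the law on $\widetilde G_n$ obtained by sampling from $\nu_{G_n}$ and copying each spin to its whole fiber. This law has local limit $(T,\si)$ and is supported on configurations of positive weight. Hence $\Psi(\rho_0)\ge-C_0\widetilde n$, where $C_0$ depends only on $d$, $\psi$ and $p$.

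Let $P_v$ resample the spins in $B_r(v)$ from the factor model, given the spins outside. Put $\rho_{j+1}=\widetilde n^{-1}\sum_v\rho_jP_v$. We have
\[
\Psi(\rho P_v)-\Psi(\rho)=H(\rho\Vert\rho P_v),
\]
and $\Psi\le\log Z_{\widetilde G_n}\le0$. By concavity of $\Psi$, some $j<L\widetilde n$ therefore satisfies
\begin{equation}\label{ealmost}
\frac1{\widetilde n}\sum_vH(\rho_j\Vert\rho_jP_v)\le\frac{C_0}L .
\end{equation}

We claim that $\rho_j$ still has local limit $(T,\si)$. Each center is chosen at most $L$ times in expectation. Tracing the updates backward in time, the spins in a fixed ball depend only on updates and initial spins within some distance $\ell$. This holds with probability tending to one as $\ell\to\infty$, uniformly in $n$. The centers are chosen independently of the spins, and each update preserves the law of $(T,\si)$ because $\si$ is Gibbs. The claim follows.

Let $g_v$ be the entropy of the marginal at $v$ of the factor model on $B_r(v)\setminus R(v)$, with all other spins fixed. Under $\rho_jP_v$ the stopping property gives
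\[
H(\si_v\mid\F_v,\si_{B_r(v)^c})=\E\,g_v .
\]
The conditional entropy of an $\X$-valued variable is uniformly continuous in the total variation of the joint law, with a modulus depending only on $|\X|$ \cite{AF}. By \eqref{ealmost} and Pinsker's inequality, the last identity holds under $\rho_j$ up to an error whose average over $v$ is at most some $\omega(L)$. Here $\omega(L)\to0$ as $L\to\infty$, uniformly in $n$. Now \eqref{echain} gives
\[
\frac{H(\rho_j)}{\widetilde n}\ge\frac1{\widetilde n}\sum_v\E_{\rho_j}g_v-\omega(L).
\]
By the claim and locality of the exposure process, the average on the right tends to $\E\,g_o$. This equals $\mathfrak h_r$, by the Gibbs and stopping properties of the limit. Also $\widetilde n^{-1}\av{\log w_{\widetilde G_n}}_{\rho_j}\to\mathfrak e$. Since $\log Z_{\widetilde G_n}\ge\Psi(\rho_j)$, letting $L\to\infty$ proves (b).
\end{proof}

\subsection{Proofs of the general theorems}

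\begin{proof}[Proof of Theorem~\ref{tcover}]
Suppose the theorem fails for some $\ep$. Then there are graphs $G_n$ with girth tending to infinity, and lifts $\widetilde G_n$, such that
\[
|\widetilde V_n|^{-1}\log Z_{\widetilde G_n}<|V_n|^{-1}\log Z_{G_n}-\ep .
\]
Pass to hosts and to a convergent subsequence as in Section~\ref{sslimit}. Proposition~\ref{psandwich} gives $\mathfrak h_r\le\mathfrak h-\ep$ for all $r$. This contradicts Corollary~\ref{cbi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tbethe}]
(a) We recall the computation of \cite{Vo}. Let $\widetilde G$ be a uniformly random $N$-lift of $G$. A configuration on $\widetilde G$ defines a point $b$ of the local polytope of $G$, through its empirical laws over each vertex and edge. The number of possible $b$ is polynomial in $N$. At most $\exp(N\sum_vH(b_v))$ configurations have given vertex laws. For each of them, the matching over $(uv)$ produces $b_{uv}$ with probability at most $\mathrm{poly}(N)\exp(-NH(b_{uv}\Vert b_u\otimes b_v))$. Hence
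\[
\E Z_{\widetilde G}\le\mathrm{poly}(N)\,e^{N\Phi_G}.
\]
Choose a lift with $Z_{\widetilde G}\le\E Z_{\widetilde G}$, apply Theorem~\ref{tcover}, and let $N\to\infty$.

(b) Delete from $G_n$ all edges lying on cycles shorter than $g$, obtaining $G_n'=(V_n,E_n')$. This removes $o(|V_n|)$ edges. It cannot decrease the partition function, because $\psi\le1$. For $b$ in the local polytope of $G_n'$,
\[
\Phi_{G_n'}(b)=\frac2d\sum_{(uv)\in E_n'}\Phi(b_{uv})-\sum_{v\in V_n}\Bigl(1-\frac{|\pd v|}d\Bigr)H(b_v\Vert p)\le\frac{2|E_n'|}d\,\Phi^\bip .
\]
Since $2|E_n'|/(d|V_n|)\to1$ and $\ep$ is arbitrary, (a) implies (b).
\end{proof}

\section{Application to colorings and the Potts model}\label{spotts}

For the lower bound we use three published results.
\begin{enumerate}
\item[(i)] \cite{CL} A bipartite graph $(V,E)$ has at least $k^{|V|}(1-1/k)^{|E|}$ proper $k$-colorings, for every $k\ge2$.
\item[(ii)] \cite{Ru} For a two-spin model with log-supermodular edge weights on any finite graph, the log-partition function is at least the Bethe functional at every point of the local polytope.
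\item[(iii)] \cite{GSV} For the Potts model with $d\ge3$, put $d'=d/(d-1)$. Then
\[
\phi_{q,t,d}=\frac d2\max_{x,y\ge0}\log\frac{\sum_{a,b}x(a)\psi(a,b)y(b)}{\|x\|_{d'}\|y\|_{d'}},
\]
where the norms are the usual $\ell^{d'}$ norms. The marginals of a maximizer $\pi$ of $\Phi$ are proportional to $x^{d'}$ and $y^{d'}$ for a maximizing pair $(x,y)$. If $q\ge4$ is even and $td>q$, then for each maximizer there is a set $Q\subset[q]$ of size $q/2$ such that $\pi_1$ is constant on $Q$ and on $Q^c$, and $\pi_2$ takes the same two values in the opposite order.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{tpotts}]
Hypothesis (H) holds because $Ap\equiv t/q\le\ka/d$. So (a) follows from Theorem~\ref{tbethe}(b), and (c) follows from Theorem~\ref{tcover} with $N=2$.

For (b), put $k=q/2$. Formula \eqref{eformula} follows from (iii), on taking $x=(z,1)$ and $y=(1,z)$ on $(Q,Q^c)$. In view of (a), it remains to prove that
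\begin{equation}\label{elower}
\log Z_G^{q,t}\ge|V|\,\phi_{q,t,d}
\end{equation}
for every bipartite $d$-regular graph $G=(V,E)$.

For any graph, $Z^{k,t}$ is the expected number of proper $k$-colorings of the random subgraph that keeps each edge with probability $t$. By (i), a bipartite graph $(V',E')$ therefore has $Z^{k,t}\ge k^{|V'|}(1-t/k)^{|E'|}$. Sum over the set $S$ of vertices whose color lies in $Q$, and write $e(S)$ for the number of edges inside $S$. We get
\[
Z_G^{q,t}=\sum_{S\subseteq V}Z^{k,t}_{G[S]}Z^{k,t}_{G[V\setminus S]}
\ge k^{|V|}\sum_{S\subseteq V}(1-t/k)^{e(S)+e(V\setminus S)} .
\]
The last sum is a two-spin partition function. It becomes log-supermodular when the two spins are exchanged on one side of $G$.

Let $\pi$ maximize $\Phi$, with $Q$ as in (iii). Let $\bar\pi$ be its image under the map that records whether each color lies in $Q$, and let $\omega$ be the $\bar\pi$-probability that the two records agree. Apply (ii) at the point that puts $\bar\pi$ on every edge, oriented from the first side of $G$ to the second. This gives
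\begin{equation}\label{etwo}
\frac{\log Z_G^{q,t}}{|V|}\ge\log k-\frac{d-1}2\bigl[H(\bar\pi_1)+H(\bar\pi_2)\bigr]+\frac d2\bigl[H(\bar\pi)+\omega\log(1-t/k)\bigr].
\end{equation}

On the other hand,
\[
\phi_{q,t,d}=-\frac{d-1}2\bigl[H(\pi_1)+H(\pi_2)\bigr]+\frac d2\bigl[H(\pi)+\av{\log\psi}_\pi\bigr].
\]
By (iii), $H(\pi_i)=H(\bar\pi_i)+\log k$. The sum of $\psi$ is $k^2(1-t/k)$ over each of $Q\times Q$ and $Q^c\times Q^c$, and it is $k^2$ over each of the other two blocks. The Gibbs variational principle within each block gives
\[
H(\pi)+\av{\log\psi}_\pi\le H(\bar\pi)+2\log k+\omega\log(1-t/k).
\]
Hence $\phi_{q,t,d}$ is at most the right side of \eqref{etwo}. This proves \eqref{elower} and the theorem.
\end{proof}

\end{document}
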